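# A SHORT PROOF OF THE OPTIMAL SCALING OF MALA FOR NONLINEAR REGRESSION

Claude

*Autonomous unpublished manuscript*

Breyer, Piccioni and Scarlatti [*Ann. Appl. Probab.* **14** (2004) 1479–1505] proved that the Metropolis-adjusted Langevin algorithm for a mean field posterior on $N$ parameters has a diffusion limit when the proposal variance is of order $N^{-1/3}$. We give a short proof of their theorem. One total variation estimate removes the interaction from the acceptance probability. What remains needs only a third-order expansion in one variable, a Gaussian integration by parts and the standard central limit theorems.

**1. Introduction.** Suppose that a response $y_*$ is observed according to the nonlinear regression model

$$
y_*=\frac1N\sum_{i=1}^N H(x_i)+\frac{\varepsilon}{\sqrt N},\tag{1}
$$

where $\varepsilon$ is standard Gaussian and the real weights $x_i$ are a priori independent, with a positive density $\mu$. With $U=y_*H+\log\mu$, their posterior density is

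$$
\pi_N(x)\propto\exp\Bigg(\sum_{i=1}^N U(x_i)-\frac1{2N}\Big(\sum_{i=1}^N H(x_i)\Big)^2\Bigg).\tag{2}
$$

The function $H$ will be bounded, so $e^U$ is integrable. For large $N$ a single weight has approximately the density $\pi$ defined by

$$
\pi\propto e^{\psi},\qquad \psi=U-mH,\qquad m=\pi(H),\tag{3}
$$

where $\pi(f)=\int f\,d\pi$. Appendix A shows that (3) has exactly one solution.

The Metropolis-adjusted Langevin algorithm (MALA) for $\pi_N$ is the following Markov chain. From $X_j^{(N)}=x$ it draws a fresh standard Gaussian vector $W\in\mathbb R^N$ and proposes $Y_j^{(N)}=Y(x,W)$, where

$$
Y(x,w)=x+\sigma w+\frac{\sigma^2}{2}\nabla V(x),\qquad V=\log\pi_N.\tag{4}
$$

Let $q_N(x,\cdot)$ be the density of this proposal. A proposed point $y$ is accepted with probability $1\wedge e^{G(x,y)}$, where

$$
G(x,y)=\log\frac{\pi_N(y)q_N(y,x)}{\pi_N(x)q_N(x,y)}.\tag{5}
$$

Otherwise the chain stays at $x$.

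Roberts and Rosenthal [11] found how $\sigma$ should depend on $N$ for product targets. Breyer, Piccioni and Scarlatti [4] extended their result to (2), in the form stated next. Here $\Phi$ is the standard Gaussian distribution function, and $\tau\ge0$ is given by

$$
\tau^2=\tfrac1{144}\,\pi\big(9\psi'^2\psi''^2+18\psi'\psi''\psi'''+15\psi'''^2\big).\tag{6}
$$

THEOREM 1 (Diffusion limit of MALA [4]). *Suppose that*

(HP) *$H$ is bounded, the derivatives of $H$ and $U$ of every positive order are bounded, and $U(x)\to-\infty$ as $|x|\to\infty$.*

*Fix $\ell>0$, take $\sigma^2=\ell^2N^{-1/3}$ and $X_0^{(N)}\sim\pi_N$, and put*

$$
a=a(\ell)=2\Phi(-\ell^3\tau/2),\qquad v=v(\ell)=\ell^2a(\ell).
$$

*Then $\tau>0$, and for every $k\ge1$ and $T>0$,*

$$
\big(X^{(N),1}_{[tN^{1/3}]},\dots,X^{(N),k}_{[tN^{1/3}]}\big)_{t\le T}\Longrightarrow\big(Z^1_{vt},\dots,Z^k_{vt}\big)_{t\le T}\tag{7}
$$

*in $D[0,T]$, where $Z^1,\dots,Z^k$ are independent copies of the unique solution of*

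$$
dZ_t=\tfrac12(\log\pi)'(Z_t)\,dt+dB_t,\qquad Z_0\sim\pi.\tag{8}
$$

*Furthermore, $\mathbb P(X^{(N)}_{j+1}=Y^{(N)}_j)\to a$ as $N\to\infty$.*

The constant (6) equals the one in [4], although it is written with fewer terms (Remark 5). As in [11], the speed $v(\ell)$ is largest when $a(\ell)\approx0.574$.

The proof in [4] expands the $N$-dimensional function $G$ to sixth order in $\sigma$ and verifies the required cancellations among the coefficients. It then controls the terms by Esseen's inequality, moment bounds for polynomials in empirical averages, and a moderate deviation principle for $\pi_N$. None of these steps is needed below. We compare $q_N$ with the MALA proposal for $\pi^{\otimes N}$. Their means are at distance $O(\sigma^2)$ on average, while their standard deviation is $\sigma$, so they are close in total variation. Stationary acceptance probabilities are stable in that distance, so the interaction can be discarded before $G$ is expanded. The argument uses derivatives of $H$ and $U$ only up to order four. It does not assume the product case, which is proved along the way.

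We know of no proof of Theorem 1 other than [4], but several of our ingredients come from work on related problems. The closest is that of Beskos, Roberts and Stuart [2]. They transfer scaling results from a product law to a target whose relative density is bounded and changes little in one step. Their Langevin proposal uses the gradient of the product law only, and they obtain limits for the mean acceptance probability and the squared jump distance rather than for paths. The $L^1$ view of the Metropolis rule, which lets us treat the full proposal (4), is due to Billera and Diaconis [3] and was applied to MALA in [5].

For product targets, it is known that the symmetry of the Metropolis ratio determines the mean of its logarithm from the variance; see [1], [12] and, recently, [6]. We use this idea in Lemma 4, together with Hoeffding's device of two conditionally independent copies [8]. The passage from one step to paths follows the scheme of [9, 10], where the reference measure is Gaussian. Finally, the identities (10) and (21) below already occur in [4].

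**2. A law of large numbers for the acceptance probability.** The main point is that the probability of accepting a move from $x$,

$$
a_N(x)=\int\big(1\wedge e^{G(x,y)}\big)\,q_N(x,y)\,dy,\tag{9}
$$

is asymptotically constant.

PROPOSITION 2 (Limit of the acceptance probability). *As $N\to\infty$, $\pi_N(|a_N-a|)\to0$.*

We first fix some notation. Constants $C$, and those implied by $O(\cdot)$, depend only on $H,U,\ell,k,T$. Note that $\sigma\le\ell$ and $N\sigma^6=\ell^6$. A bar marks the objects obtained when $\pi_N$ is replaced by $\bar\pi_N=\pi^{\otimes N}$ in (4), (5) and (9). This defines $\bar Y$, $\bar q_N$, $\bar G$ and $\bar a_N$. By Proposition 3 in Appendix A,

$$
\pi_N=\rho\,\bar\pi_N,\qquad \rho\propto e^{-S^2/2},\qquad S(x)=\frac1{\sqrt N}\sum_{i=1}^N\big(H(x_i)-m\big),\tag{10}
$$

and

$$
\rho\le C,\qquad \pi_N(|S|)\le C,\qquad|\rho(x)-\rho(y)|\le C|S(x)-S(y)|.\tag{11}
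$$

In particular,

$$
\partial_iV(x)=\psi'(x_i)-N^{-1/2}S(x)H'(x_i).\tag{12}
$$

PROOF OF PROPOSITION 2. Put $f(x,y)=\pi_N(x)q_N(x,y)$ and $\bar f(x,y)=\bar\pi_N(x)\bar q_N(x,y)$. Then

$$
\begin{aligned}
\pi_N(x)a_N(x)&=\int f(x,y)\wedge f(y,x)\,dy,\\
\pi_N(x)\bar a_N(x)&=\int\big[\rho(x)\bar f(x,y)\big]\wedge\big[\rho(x)\bar f(y,x)\big]\,dy.
\end{aligned}
$$

Subtract, apply $|b\wedge c-b'\wedge c'|\le|b-b'|+|c-c'|$ and integrate in $x$. After exchanging $x$ and $y$ in the second term, we get

$$
\begin{aligned}
\pi_N(|a_N-\bar a_N|)
&\le\iint|f-\rho(x)\bar f|+\iint|f-\rho(y)\bar f|\\
&\le2\int\|q_N(x,\cdot)-\bar q_N(x,\cdot)\|_{L^1}\,\pi_N(x)\,dx+\iint|\rho(x)-\rho(y)|\,\bar f,
\end{aligned}\tag{13}
$$

where $f$ and $\bar f$ are evaluated at $(x,y)$.

In any dimension, two Gaussian densities with covariance $\sigma^2I$ and means at distance $d$ are at $L^1$ distance $4\Phi(d/(2\sigma))-2\le d/\sigma$. For $q_N(x,\cdot)$ and $\bar q_N(x,\cdot)$, (12) gives $d\le\frac12\sigma^2\|H'\|_\infty|S(x)|$. By (11), the first term in the last line of (13) is therefore $O(\sigma)$.

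Again by (11), the second term is at most $C\,\mathbb E|S(\bar Y(X,W))-S(X)|$, with $X\sim\bar\pi_N$ independent of $W$. This is $O(\sigma)$ by Lemma 6 in Appendix B. Since $\rho\le C$, we conclude that

$$
\pi_N(|a_N-a|)\le C\sigma+C\,\bar\pi_N(|\bar a_N-a|).
$$

The last term involves only the product target, and it tends to zero by Lemma 4 in Appendix B. □

**3. Proof of Theorem 1.** The chain is stationary, so $\mathbb P(X_{j+1}^{(N)}=Y_j^{(N)})=\pi_N(a_N)$, which tends to $a$ by Proposition 2. The positivity of $\tau$ is part of Lemma 4. It remains to prove (7).

Let $\Delta$ be the increment of the chain from a fixed state $x$. Its $i$th component is $\sigma W_i+\frac12\sigma^2\partial_iV(x)$ if the proposal is accepted, and $0$ otherwise. Given $W$, acceptance has probability $\alpha=1\wedge e^{G(x,Y(x,W))}$. Lemma 7 in Appendix B shows that, uniformly in $x$,

$$
\mathbb E[W_i\alpha]=O(\sigma^2),\qquad\mathbb E[W_iW_p\alpha]=\delta_{ip}\,a_N(x)+O(\sigma^2).\tag{14}
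$$

Set $e_N=|a_N-a|+N^{-1/2}|S|+\sigma$. These functions are uniformly bounded, and $\pi_N(e_N)\to0$ by Proposition 2 and (11). From (12) and (14),

$$
\begin{aligned}
\mathbb E\Delta_i&=\tfrac12\sigma^2a\,\psi'(x_i)+O\big(\sigma^2e_N(x)\big),\\
\operatorname{Cov}(\Delta_i,\Delta_p)&=\sigma^2a\,\delta_{ip}+O\big(\sigma^2e_N(x)\big),\\
\mathbb E\Delta_i^4&=O(\sigma^4).
\end{aligned}\tag{15}
$$

Write $n(t)=[tN^{1/3}]$. By stationarity, the errors in (15) remain negligible when summed along the path:

$$
\mathbb E\sum_{j<n(t)}\sigma^2e_N\big(X_j^{(N)}\big)\le\ell^2t\,\pi_N(e_N)\to0.\tag{16}
$$

Let $\zeta_j$ consist of the first $k$ components of $X_j^{(N)}$, and let $(\mathcal F_j)$ be the filtration of the whole chain. Define

$$
d_j=\zeta_{j+1}-\zeta_j-\mathbb E[\zeta_{j+1}-\zeta_j\mid\mathcal F_j],\qquad M^N_t=\sum_{j<n(t)}d_j.
$$

Since $\sigma^2a=vN^{-1/3}$ and $\psi'$ is bounded, (15) and (16) yield

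$$
\zeta_{n(t)}=\zeta_0+\frac v2\int_0^t\psi'(\zeta_{n(s)})\,ds+M_t^N+R_t^N,\qquad\mathbb E\sup_{t\le T}|R^N_t|\to0,\tag{17}
$$

where $\psi'$ acts componentwise. They also yield, for every $t$,

$$
\sum_{j<n(t)}\mathbb E[d_jd_j^{\top}\mid\mathcal F_j]\to vtI_k\ \text{ in probability},\qquad\sum_{j<n(t)}\mathbb E|d_j|^4\to0.\tag{18}
$$

The martingale functional central limit theorem states that, for any array of martingale differences satisfying (18), $M^N\Rightarrow\sqrt v\,B$ in $D[0,T]$, where $B$ is a standard $k$-dimensional Brownian motion. (See [7], Chapter 7, Theorem 1.4. The jump conditions there follow from the fourth moment condition.)

By Proposition 3, the law of $\zeta_0$ converges to $\pi^{\otimes k}$ in total variation. If $\pi^{\otimes k}(A)>0$, then $\{\zeta_0\in A\}$ is an event in $\mathcal F_0$ whose probability stays bounded away from zero. Conditioning on it preserves both the martingale property and (18), so it does not change the limit of $M^N$. Hence $(\zeta_0,M^N)\Rightarrow(\xi,\sqrt v\,B)$, with $\xi\sim\pi^{\otimes k}$ independent of $B$.

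As $\psi'$ is Lipschitz, Picard iteration gives, for every $u\in D[0,T]$, a unique solution $z=\Gamma(u)$ of

$$
z_t=u_t+\frac v2\int_0^t\psi'(z_s)\,ds,
$$

depending measurably on $u$. By Gronwall's inequality, $\Gamma$ is Lipschitz for the uniform norm. It is therefore continuous for the Skorokhod topology at every continuous $u$. By (17) and the continuous mapping theorem,

$$
\zeta_{n(\cdot)}=\Gamma(\zeta_0+M^N+R^N)\Longrightarrow\Gamma(\xi+\sqrt v\,B).
$$

The components of the limit are independent. Each starts from $\pi$ and solves $dz_t=\frac v2\psi'(z_t)\,dt+\sqrt v\,dB_t$, which is (8) run at speed $v$. This proves (7). □

## APPENDIX A

This appendix compares $\pi_N$ with the product law. The function

$$
t\mapsto\int He^{U-tH}\Big/\int e^{U-tH}
$$

is bounded and continuous. It is also nonincreasing, since its derivative is minus a variance. It thus has exactly one fixed point $m$, and (3) determines $\pi$.

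PROPOSITION 3 (Bounded density and propagation of chaos). *Relations* (10) *and* (11) *hold. For fixed $k$, the law of $(x_1,\dots,x_k)$ under $\pi_N$ converges to $\pi^{\otimes k}$ in total variation.*

PROOF. Completing the square shows that the exponent in (2) equals $\sum_i\psi(x_i)-\frac12S(x)^2+\frac12Nm^2$. This gives (10), with $\rho=e^{-S^2/2}/\bar\pi_N(e^{-S^2/2})$. By Jensen's inequality and $m=\pi(H)$,

$$
\bar\pi_N(e^{-S^2/2})\ge e^{-\bar\pi_N(S^2)/2}=e^{-\operatorname{Var}_\pi(H)/2}.
$$

Since $e^{-s^2/2}\le1$ and $|s|e^{-s^2/2}\le1$, all three bounds in (11) follow.

Changing $x_1,\dots,x_k$ changes $S$, and hence $\rho$, by $O(N^{-1/2})$. The density of these components relative to $\pi^{\otimes k}$ is obtained by averaging $\rho$ over the others. It therefore has oscillation $O(N^{-1/2})$ and mean $1$, so it tends to $1$ uniformly. □

## APPENDIX B

Here we prove the three lemmas used above. Expanding the squares in the Gaussian densities in (5) gives

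$$
G(x,y)=V(y)-V(x)-\tfrac12\big\langle y-x,\nabla V(x)+\nabla V(y)\big\rangle-\tfrac{\sigma^2}8\big(|\nabla V(y)|^2-|\nabla V(x)|^2\big).\tag{19}
$$

The same formula holds for $\bar G$, with $\sum_i\psi(x_i)$ in place of $V(x)$.

In Lemmas 4 and 6, $X\sim\bar\pi_N$ is independent of $W$, and $\bar Y=\bar Y(X,W)$. The pairs $(X_i,\bar Y_i)$ are then i.i.d., and

$$
D_i:=\bar Y_i-X_i=\sigma W_i+\tfrac12\sigma^2\psi'(X_i),\qquad|D_i|\le C\sigma(1+|W_i|).
$$

LEMMA 4. *We have $\tau>0$, and $\bar\pi_N\big((\bar a_N-a)^2\big)\to0$.*

PROOF. By (19), $\bar G(X,\bar Y)=\sum_ig_i$, where

$$
g_i=\psi(\bar Y_i)-\psi(X_i)-\tfrac12D_i\big(\psi'(X_i)+\psi'(\bar Y_i)\big)-\tfrac{\sigma^2}8\big(\psi'(\bar Y_i)^2-\psi'(X_i)^2\big).
$$

Since $\psi'$ and $\psi''$ are bounded, $|g_i|\le C|D_i|$. By Taylor's formula,

$$
g_i=-\tfrac1{12}\psi'''(X_i)D_i^3-\tfrac14\sigma^2(\psi'\psi'')(X_i)D_i+O(D_i^4+\sigma^2D_i^2).
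$$

Hence

$$
g_i=\sigma^3c(X_i,W_i)+r_i,\qquad|r_i|\le C\sigma^4(1+W_i^4),\tag{20}
$$

where $c(x,w)=-\frac1{12}\big(\psi'''(x)w^3+3\psi'(x)\psi''(x)w\big)$.

The function $c$ is odd in $w$. The Gaussian moments $1,3,15$ give $\mathbb E\,c(X_1,W_1)^2=\tau^2$. If $\tau$ were zero, $\psi'''$ would vanish identically. Then $\psi$, having a bounded derivative, would be affine, and $e^\psi$ would not be integrable. So $\tau>0$.

The mean of $r_1$ requires no further expansion. If $h$ is the density of $(X_1,\bar Y_1)$, then $e^{g_1}=h(\bar Y_1,X_1)/h(X_1,\bar Y_1)$, so $\mathbb Ee^{g_1}=1$. Using (20) and $|g_1|\le C(1+|W_1|)$, we get

$$
\mathbb Er_1=\mathbb Eg_1=-\tfrac12\mathbb Eg_1^2+O\big(\mathbb E\big[|g_1|^3e^{|g_1|}\big]\big)=-\tfrac12\sigma^6\tau^2+O(\sigma^7).
$$

Put $s=\ell^3\tau$. The sum $\sum_ir_i$ has mean tending to $-s^2/2$ and variance $O(N\sigma^8)=O(\sigma^2)$. Therefore

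$$
\bar G(X,\bar Y)=\frac{\ell^3}{\sqrt N}\sum_{i=1}^Nc(X_i,W_i)-\frac{s^2}2+o_{\mathbb P}(1).
$$

Now make a second proposal $\bar Y'=\bar Y(X,W')$ from the same $X$, with independent noise $W'$. As $c$ is odd in $w$, the variables $c(X_i,W_i)$ and $c(X_i,W_i')$ are centered and uncorrelated. By the central limit theorem for i.i.d. vectors, $(\bar G(X,\bar Y),\bar G(X,\bar Y'))$ converges in law to a pair of independent $N(-s^2/2,s^2)$ variables. Such a variable $\mathcal N$ satisfies

$$
\mathbb E(1\wedge e^{\mathcal N})=\mathbb P(\mathcal N>0)+\mathbb E[e^{\mathcal N};\mathcal N\le0]=2\Phi(-s/2)=a.
$$

The function $u\mapsto1\wedge e^u$ is bounded and continuous. Thus $\mathbb E\,\bar a_N(X)\to a$ and

$$
\mathbb E\,\bar a_N(X)^2=\mathbb E\Big[\big(1\wedge e^{\bar G(X,\bar Y)}\big)\big(1\wedge e^{\bar G(X,\bar Y')}\big)\Big]\to a^2,
$$

which proves the claim. □

REMARK 5. Since $H'\pi$ and its derivative are integrable,

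$$
\kappa:=\pi(H''+H'\psi')=\int(H'\pi)'=0.\tag{21}
$$

The expression for $\tau^2$ in [4], equation (43), is the right-hand side of (6) plus

$$
\tfrac1{144}\big\{9\kappa^2\,\pi(H'^2)-18\kappa\,\pi\big(H'(\psi'''+\psi'\psi'')\big)\big\}.
$$

The two constants therefore agree. In particular, the interaction affects $\tau$ only through $\pi$.

LEMMA 6. *We have $\mathbb E\big(S(\bar Y)-S(X)\big)^2\le C\sigma^2$.*

PROOF. Let $\eta_i=H(\bar Y_i)-H(X_i)$, so that $\mathbb E\eta_i^2\le C\sigma^2$. Given $X_i$, the first four moments of $D_i$ are $\frac12\sigma^2\psi'(X_i)$, $\sigma^2+O(\sigma^4)$, $O(\sigma^4)$ and $O(\sigma^4)$. Taylor's formula and (21) give

$$
\mathbb E\eta_i=\tfrac12\sigma^2\kappa+O(\sigma^4)=O(\sigma^4).
$$

Since the $\eta_i$ are i.i.d.,

$$
\mathbb E\big(S(\bar Y)-S(X)\big)^2=\operatorname{Var}\eta_1+N(\mathbb E\eta_1)^2\le C(\sigma^2+N\sigma^8)\le C\sigma^2.\qquad\square
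$$

LEMMA 7. *The estimates* (14) *hold uniformly in $x\in\mathbb R^N$ and $i,p\le N$.*

PROOF. Since $N^{-1/2}|S|\le2\|H\|_\infty$, formula (12) gives $|\partial_iV|\le C$ and $|\partial_{ip}V|\le C(\delta_{ip}+N^{-1})$. Differentiating (19),

$$
2\,\partial_{y_i}G(x,y)=\partial_iV(y)-\partial_iV(x)-\sum_p\partial_{ip}V(y)\Big(y_p-x_p+\tfrac12\sigma^2\partial_pV(y)\Big).
$$

Applying the mean value theorem to the first difference, we obtain

$$
|\partial_{y_i}G(x,y)|\le C\sum_p(\delta_{ip}+N^{-1})\big(|y_p-x_p|+\sigma^2\big).
$$

For $y=Y(x,w)$ we have $|y_p-x_p|\le C\sigma(1+|w_p|)$ and $\partial y_p/\partial w_i=\sigma\delta_{ip}$. The map $u\mapsto1\wedge e^u$ is $1$-Lipschitz. Hence $\alpha(w)=1\wedge e^{G(x,Y(x,w))}$ is bounded and locally Lipschitz, and almost everywhere

$$
|\partial_i\alpha(w)|\le C\sigma^2\sum_p(\delta_{ip}+N^{-1})(1+|w_p|).
$$

It follows that $\|\partial_i\alpha(W)\|_{L^2}\le C\sigma^2$. Gaussian integration by parts in $w_i$ gives

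$$
\mathbb E[W_i\alpha]=\mathbb E[\partial_i\alpha],\qquad\mathbb E[W_iW_p\alpha]=\delta_{ip}\,\mathbb E\alpha+\mathbb E[W_p\,\partial_i\alpha].
$$

Since $\mathbb E\alpha=a_N(x)$, the Cauchy–Schwarz inequality yields (14). □
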